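\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Or}{O}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ared}{\Aut_{\rm red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Splittings of reduced automorphism groups]{On hyperbolic lattices whose reduced automorphism group splits over a virtually abelian subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
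\subjclass[2020]{11H56, 14J28, 20E08}

\begin{document}

\begin{abstract}
We classify, up to finitely many exceptions, the even hyperbolic lattices of rank at least $4$ whose reduced automorphism group splits over a virtually abelian subgroup. They arise by adjoining one vector to one of the $360$ lattices whose reduced automorphism group is itself virtually abelian. As a consequence, we decide for all but finitely many Picard lattices of rank at least $4$ whether the automorphism group of a K3 surface has one end.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Stallings \cite{stallings}, a finitely generated group has more than one end precisely when it splits over a finite subgroup. Here a group \emph{splits} over $P$ if it is a non-trivial amalgamated product or an HNN extension along $P$. Splittings over virtually solvable subgroups play a similar role for groups of hyperbolic isometries, where they govern outer automorphisms and self-embeddings \cite{BS}. We study them for the \emph{reduced automorphism group} $\Ared(L)=\Or^+(L)/W(L)$ of an even hyperbolic lattice $L$, where $W(L)$ is generated by the reflections in $(-2)$-roots. We identify $\Ared(L)$ with the stabilizer of a closed Weyl chamber $\D_L$ in the hyperbolic space $\HH_L$.

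Brandhorst and Mezzedimi \cite[Theorem~1.1]{BM} proved that in rank $\ge3$ the group $\Ared(L)$ is virtually solvable, or equivalently virtually abelian, exactly when $L$ lies in an explicit set $\LL$ of $360$ lattices. This set consists of:
\begin{enumerate}
\item $118$ lattices with finite group, found by Nikulin \cite{nikulin.factor,nikulin.three} and Vinberg \cite{vinberg.four};
\item $194$ lattices with a group of parabolic type \cite{BM.borcherds,yu};
\item $48$ lattices with a group of hyperbolic type \cite{BM}.
\end{enumerate}
Apart from ${\rm II}_{1,25}$, all of them have rank at most $19$.

The aim of this paper is to extend the classification from groups that are virtually solvable to groups that split over a virtually solvable subgroup. In rank $3$ the group $\Ared(L)$ is virtually a free group or a surface group, so the question begins in rank $4$. The answer now comprises infinitely many lattices.

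\begin{theorem}\label{thm:main}
There is a finite set $\mathcal F$ of isometry classes, all of rank less than $200$, with the following property. Let $L\notin\mathcal F$ be an even hyperbolic lattice of rank $\ge4$. Then $\Ared(L)$ splits over a virtually solvable subgroup if and only if $L$ has a primitive sublattice $M\in\LL$ of corank $1$. More precisely:
\begin{enumerate}
\item For every $k\ge0$ the following are equivalent:
\begin{enumerate}
\item $\Ared(L)$ splits over a virtually abelian subgroup of rank $\le k$;
\item some finite-index subgroup of $\Ared(L)$ does;
\item $L$ has a primitive sublattice $M\in\LL$ of corank $1$ such that $\Ared(M)$ has rank $\le k$.
\end{enumerate}
In particular, $\Ared(L)$ has one end if and only if $L$ contains none of the $118$ Nikulin--Vinberg lattices primitively with corank $1$.
\item The hyperplanes $\HH_M$, for $M\in\LL$ primitive of corank $1$ in $L$, are pairwise disjoint. The stabilizer of each piece into which they cut $\D_L$ fixes a point in every tree on which $\Ared(L)$ acts with virtually solvable edge stabilizers.
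\end{enumerate}
\end{theorem}

Part (2) says that the tree dual to these hyperplanes is a JSJ tree over virtually solvable subgroups, in the sense of \cite{GL}. A lattice $M+\ZZ x$ is determined by its discriminant and by the class of $x$ in $M^\vee/M$. Hence the lattices in (c) form finitely many explicit one-parameter series, and the only series of rank $>20$ is ${\rm II}_{1,25}\oplus[-2l]$. In each fixed rank $n$ we also treat splittings over arbitrary subgroups of virtual cohomological dimension $\le n-4$ (Theorem~\ref{thm:separating}).

The theorem is false without an exceptional set (Remark~\ref{rem:exception}). We do not determine $\mathcal F$, and we give no numerical bound for the discriminants of its members.

By the Torelli theorem, the automorphism group of a complex projective K3 surface $X$ is commensurable with $\Ared(\Pic(X))$. This leads to the following application.

\begin{corollary}\label{cor:K3}
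Let $X$ be a complex projective K3 surface of Picard rank $\ge4$ with $\Pic(X)\notin\mathcal F$. A finite-index subgroup of $\Aut(X)$ splits over a virtually solvable (resp.\ finite) subgroup if and only if $\Pic(X)$ has a primitive sublattice of corank $1$ in $\LL$ (resp.\ in the Nikulin--Vinberg list). If there is no such sublattice in $\LL$, then $\Aut(X)$ is co-Hopfian and has finite outer automorphism group.
\end{corollary}

Geometrically, the condition means that $X$ lies on a Noether--Lefschetz divisor in a family of lattice polarized K3 surfaces whose very general member has virtually abelian (resp.\ finite) automorphism group.

Let us point to the closest earlier work. Vinberg \cite{vinberg.two} and Borcherds \cite{borcherds} described reduced automorphism groups of particular lattices by means of free products and amalgams. Kikuta \cite{kikuta} and Takatsu \cite{takatsu} showed that $\Aut(X)$ is geometrically finite. Fujiwara, Oguiso and Yu \cite{FOY} classified the K3 surfaces of Picard rank $\ge6$ with non-elementary hyperbolic automorphism group, and asked which of these groups are virtually free. Recently Kikuta \cite{kikuta.qi} proved that the limit set is a Sierpi\'nski space for a class of K3 surfaces of Picard rank $4$ and $5$, on which any two $(-2)$-curves have intersection number at least $3$. The walls of the chamber are then disjoint. Theorem~\ref{thm:main} makes no assumption on the walls.

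\subsection*{Strategy and outline}
A sublattice $M$ of corank $1$ and relatively small discriminant cuts $\D_L$ in a Weyl chamber of $M$. This is the observation behind the sublattice test of \cite{BM}, and it produces the splittings. The main work is to exclude all others. For large discriminant, we show that the convex hull of each component of the thin part of $\D_L$ remains thin. By duality, every cut of $\D_L$ along a small subgroup can then be moved off the thick part. A Voronoi graph shows that the thick part is disconnected only by hyperplanes $\HH_M$ as above. For large rank we use a different argument, based on a flow that expands all hypersurfaces.

Section~\ref{sec:prelim} collects the basic estimates. Section~\ref{sec:obstructions} contains the two obstructions to splitting, and Section~\ref{sec:classification} derives the classification. Appendix~\ref{appendix} proves a lemma on unions of convex sets.

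\section{Preliminaries}\label{sec:prelim}

All lattices are even. Let $L$ be hyperbolic of rank $n$, and realize $\HH=\HH_L$, of dimension $d=n-1$, as a sheet of $\{z^2=1\}$. We write $G=\Ared(L)$ and $\D=\D_L$, and $\D^\circ$ for the interior of $\D$. A \emph{mirror} is the hyperplane orthogonal to a $(-2)$-root. We say that $\disc(L)$ is \emph{large} if it exceeds a suitable constant depending only on $n$. In each rank this excludes finitely many lattices.

Let $S_L$ be the set of $(-2)$-roots and primitive isotropic vectors of $L$. For $c>0$ put
\[
m(z)=m_L(z)=\min_{s\in S_L}|s.z|,\qquad T_c=\{z\in\D: m(z)\ge c\}\subseteq\D^\circ,
\]
with $m=\infty$ if $S_L$ is empty. Let $\D'\subseteq\D$ be defined by $|e.z|\ge\frac12$ for all isotropic $e\in S_L$. By reduction theory \cite{borel}, $\Or^+(L)$ is finitely generated and acts cocompactly on the complement of the horoballs $\{|e.z|<c\}$. Hence $G$ is finitely generated and acts cocompactly on $T_c$ and on $\D'$, and $m$ is bounded if $S_L\neq\emptyset$.

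Every $z\in\HH$ gives a Euclidean norm $\|x\|_z^2=2(x.z)^2-x^2$. It satisfies $|x.y|\le\|x\|_z\|y\|_z$ and $\|x\|_{z'}\le\exp(\dist(z,z'))\|x\|_z$. It follows that
\begin{equation}\label{eq:lip}
m(z')\le\exp(\dist(z,z'))\,(m(z)+1).
\end{equation}
For isotropic $e,e'$ we have $|e.e'|\le2|e.z||e'.z|$, so the horoballs $\{|e.z|<1/\sqrt2\}$ are pairwise disjoint. Each of them meets only mirrors through its centre, because $|r.e|\le\sqrt2|e.z|$ for $z\in r^\perp$. Thus $\D^\circ$ meets the horospheres inside them in Euclidean convex sets, and for $n\ge3$ the interior of $\D'$ is connected.

For a sublattice $M\subseteq L$, let $f_M(z)$ be the logarithm of its covolume for $\|\cdot\|_z$. These functions are familiar from the reduction theory of Stuhler and Grayson \cite{grayson}.

\begin{lemma}\label{lem:covolume}
Let $M,N$ be sublattices of $L$.
\begin{enumerate}
\item If $M$ is non-degenerate, then $\exp(2f_M(z))=\disc(M)\cosh(2\dist(z,A_M))$. Here $A_M=\HH\cap M_\RR^\perp$ if $M$ is negative definite, and $A_M=\HH\cap M_\RR$ otherwise.
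\item If $M$ has kernel $\ZZ e\ne0$, then $\exp(2f_M(z))=2(e.z)^2\disc(M/\ZZ e)$.
\item $f_{M+N}+f_{M\cap N}\le f_M+f_N$.
\end{enumerate}
In particular $f_M$ is $1$-Lipschitz and has convex sublevel sets.
\end{lemma}
\begin{proof}
Let $B$ be the Gram matrix of a basis $(x_i)$ of $M$, and let $a=(x_i.z)_i$. The Gram matrix for $\|\cdot\|_z$ is $2aa^T-B$. If $B$ is invertible, its determinant is $\disc(M)|1-2z_M^2|$, where $z_M$ is the projection of $z$ to $M_\RR$. Since $z_M^2$ equals $-\sinh^2$ or $\cosh^2$ of $\dist(z,A_M)$, we get (1). For (2), use a basis beginning with $e$. For (3), note that orthogonal projection gives a contracting isomorphism $M/(M\cap N)\to(M+N)/N$.
\end{proof}

Let $M\subset L$ be primitive and hyperbolic of corank $1$. Choose $v\in M_\RR^\perp$ with $v^2=-1$, and put
\[
G_M=\{g\in G:gv=v\},\qquad w_t=\cosh(t)\,w+\sinh(t)\,v\quad(w\in\HH_M,\ t\in\RR).
\]
The first part of the next lemma is a quantitative form of \cite[Proposition~2.2]{BM}.

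\begin{lemma}\label{lem:collar}
Let $c>0$ and $\tau\ge0$, and assume $\disc(L)\ge(2c^2+2)\exp(2\tau)\disc(M)$.
\begin{enumerate}
\item For $w\in\HH_M$, $|t|\le\tau$ and $s\in S_L\setminus M$ we have $|s.w_t|\ge c$. Hence
\[\min\{m_L(w_t),c\}=\min\{m_M(w)\cosh t,\,c\}.\]
If $\HH_M$ meets $\D^\circ$, then $\D\cap\HH_M$ is a Weyl chamber of $M$, and $G_M$ embeds in $\Ared(M)$ with finite index.
\item If $M'\ne M$ is also primitive and hyperbolic of corank $1$, and $\disc(L)>\disc(M)\disc(M')$, then $\HH_M\cap\HH_{M'}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in L\setminus M$ we have $\|s\|_w^2\ge(s.v)^2\ge\disc(L)/\disc(M)$. If $s\in S_L\setminus M$, this gives $2(s.w_t)^2+2\ge\|s\|_{w_t}^2\ge2c^2+2$. In particular only mirrors of roots of $M$ meet $\HH_M$. Isometries of $M$ acting trivially on $M^\vee/M$ extend to $L$ by fixing $v$, which completes (1).

At a point of $\HH_M\cap\HH_{M'}$ we would have $f_{M\cap M'}\ge0$, and Lemma~\ref{lem:covolume} would give $\disc(L)\le\disc(M)\disc(M')$. This proves (2).
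\end{proof}

We finish with some standard terminology \cite{scott}. Given a subgroup $P\subseteq G$, a statement holds for \emph{almost all} $g\in G$ if it holds outside finitely many cosets $Pg$. A left $P$-invariant function $\varphi\colon G\to\FF_2$ is \emph{almost invariant} if, for each $h\in G$, we have $\varphi(gh)=\varphi(g)$ for almost all $g$. We call $P$ \emph{separating} if some such $\varphi$ is not almost everywhere constant, that is, if the Schreier graph $P\backslash G$ has more than one end. Passing to a finite-index subgroup of $P$ does not change the meaning of ``almost all''. When studying $\varphi$ we may therefore assume that $P$ is torsion-free, and free abelian if it is virtually solvable.

\begin{remark}\label{rem:tree}
Let $G$ act without inversions on a tree with base vertex $o$, and let $P$ be the stabilizer of an edge. The function $\varphi$ recording on which side of this edge $go$ lies is almost invariant. If $\gamma\in G$ has no fixed point and the edge lies on its axis, then the cosets $P\gamma^j$ are distinct and $\varphi(\gamma^j)\ne\varphi(\gamma^{-j})$ for large $j$. So $P$ is separating if $G$ splits over $P$. The same holds if a finite-index subgroup $G'$ splits over $P$, since $P\backslash G'$ and $P\backslash G$ are quasi-isometric.
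\end{remark}

\section{The obstructions}\label{sec:obstructions}

In this section we give two obstructions to the existence of separating subgroups. The first applies to lattices of fixed rank $n\ge4$ and large discriminant. It rests on the following proposition.

\begin{proposition}\label{prop:hull}
There is a constant $c_0=c_0(n)\ge1$ such that the following holds if $\disc(L)$ is large. Let $\Sigma\subseteq\{m<1\}$ be connected, or a union of connected sets whose closures share a point of $\partial\HH$. Then $m<c_0$ on the convex hull of $\Sigma$.
\end{proposition}
\begin{proof}
Take $\rho$ and $Q$ from Lemma~\ref{lem:convex} with $N=n$. Put $t_1=1$ and $t_{k+1}=2t_k+4\rho$, and assume $\log\disc(L)>2t_n$. For each primitive sublattice $M$ of rank $k\in\{1,\dots,n-1\}$ that is spanned over $\QQ$ by elements of $S_L$, consider the convex set $C_M=\{f_M\le t_k\}$. Their union $\mathcal U$ contains $\{m<1\}$.

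We claim that $\mathcal U$ meets every ball $B$ of radius $\rho$ in a union of at most $n$ convex sets. Let $z$ be the centre of $B$. We may assume that $B$ is not contained in any $C_M$. Then $f_{\ZZ e}(z)>-\rho$ for all isotropic $e\in S_L$, so by Lemma~\ref{lem:covolume} every sublattice has $f(z)\ge-\rho$. Suppose that $C_M$ and $C_{M'}$ meet $B$, where $M\ne M'$ have the same rank $k$. The saturation $J$ of $M+M'$ has rank $>k$, and Lemma~\ref{lem:covolume}(3) gives $f_J(z)\le2(t_k+\rho)+\rho$. Thus $f_J\le t_{k+1}$ on $B$. Since $f_L>t_n$, we have $J\ne L$ and so $B\subseteq C_J$, a contradiction. Hence at most one $C_M$ of each rank meets $B$, which proves the claim.

Next, $m$ is bounded on each non-empty $C_M$ in terms of $n$. For degenerate $M$ this follows from Lemma~\ref{lem:covolume}(2). Otherwise $C_M$ lies within a bounded distance of $A_M$, and by \eqref{eq:lip} it suffices to bound $m$ on $A_M$. If $M$ is negative definite, it contains a root and $m=0$ on $A_M$. If $M$ is hyperbolic, then $m_L\le m_M$ on $A_M$, and $m_M$ is bounded since $S_M\ne\emptyset$. There are only finitely many such $M$ up to isometry, because $\disc(M)\le\exp(2t_n)$.

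By Lemma~\ref{lem:convex} and \eqref{eq:lip}, the function $m$ is bounded in terms of $n$ on all segments whose endpoints lie in one connected subset of $\{m<1\}$. In the limit, the same holds for rays to ideal points of its closure. As triangles are thin, $m$ is bounded on all segments with endpoints in $\Sigma$. Finally, every point of the convex hull lies in a simplex with vertices in $\Sigma$, and its distance from the edges of that simplex is bounded in terms of $d$.
\end{proof}

Every $M\in\LL$ contains a root, so $m_M$ is bounded. We fix $c=c(n)\ge c_0$ such that
\begin{equation}\label{eq:c}
m_M<c\quad\text{on $\HH_M$, for all }M\in\LL.
\end{equation}
Call a subgroup of $G$ \emph{small} if it is virtually solvable or has virtual cohomological dimension at most $n-4$.

\begin{lemma}\label{lem:extension}
Let $\disc(L)$ be large, let $P\subseteq G$ be small, and let $\varphi$ be almost invariant for $P$. There is a locally constant function $\psi\colon T_c\to\FF_2$ such that, for each $z\in T_c$, we have $\psi(gz)=\varphi(g)$ for almost all $g$.
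\end{lemma}
\begin{proof}
We may assume that $P$ is torsion-free, and either free abelian or of cohomological dimension $\le d-3$. We use coefficients in $\FF_2$, singular homology and Alexander--Spanier cohomology. Let $Y=P\backslash\D^\circ$, an aspherical $d$-manifold, and let $Y_a\subseteq Y$ be the open set where $m<a$. We claim that
\begin{equation}\label{eq:zero}
H_{d-1}(Y,Y_1)\longrightarrow H_{d-1}(Y,Y_c)\quad\text{is zero.}
\end{equation}
A component of $Y_1$ has the form $P_\Sigma\backslash\Sigma$, where $\Sigma$ is a component of $\D^\circ\cap\{m<1\}$ and $P_\Sigma$ is its stabilizer. By Proposition~\ref{prop:hull}, its inclusion in $Y_c$ factors through the quotient of the convex hull of $\Sigma$ by $P_\Sigma$. This quotient is a classifying space for $P_\Sigma$. So if $H_{d-2}(P_\Sigma)=0$, then every $(d-2)$-cycle in this component bounds in $Y_c$. By the exact sequence of $(Y,Y_c)$, the claim follows whenever $H_{d-1}(P)=0$ and $H_{d-2}(P_\Sigma)=0$ for all $\Sigma$. This covers cohomological dimension $\le d-3$. As $d\ge3$, it also covers the case that $P$ is cyclic and all $P_\Sigma$ are trivial.

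Now let $P\ne1$ be free abelian, with a fixed point $\xi\in\partial\HH$. If $P$ is not cyclic, it is parabolic and fixes an isotropic $e\in S_L$. It then preserves the non-empty convex set $\D^\circ\cap\{|e.z|<1\}$. Hence in all remaining cases some $P_\Sigma$ is non-trivial. Every such $\Sigma$ has $\xi$ in its closure. The convex hull $C$ of the union of these $\Sigma$ is open and $P$-invariant, and $P\backslash C\subseteq Y_c$ by Proposition~\ref{prop:hull}. Given a relative cycle of $(Y,Y_1)$, we fill in, inside $Y_c$, the part of its boundary that lies in components with trivial stabilizer. The result is a relative cycle of $(Y,P\backslash C)$. Its class vanishes, because $P\backslash C\to Y$ is a homotopy equivalence. This proves \eqref{eq:zero}.

For closed $A\subseteq Y$ there is a natural duality $H^1_c(A)\cong H_{d-1}(Y,Y\setminus A)$ \cite[Theorem~6.9.10]{spanier}. So the restriction $H^1_c(P\backslash T_1)\to H^1_c(P\backslash T_c)$ is zero. Choose a compact set $K$ with $GK=T_1$. The rule $gK\mapsto\varphi(g)$ gives a well-defined, locally constant function on the complement of a compact subset of $P\backslash T_1$. Its coboundary in $H^1_c$ is the obstruction to agreeing, outside a compact set, with an everywhere locally constant function. The obstruction vanishes on $P\backslash T_c$, and we obtain $\psi$.
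\end{proof}

It remains to understand the components of $T_c$. We use a variant of Voronoi's theory of perfect forms; see \cite{mertens} for its classical version for hyperbolic lattices.

\begin{lemma}\label{lem:voronoi}
Let $\disc(L)$ be large and $S_L\ne\emptyset$. There is a non-empty, connected, $G$-invariant graph $\mathcal G\subset\D^\circ$, with geodesic edges and with vertices in $T_c$, as follows. Call an edge \emph{thin} if it is not contained in $T_c$. Each thin edge has an associated primitive hyperbolic sublattice $M$ of corank $1$, such that:
\begin{enumerate}
\item the edge crosses $\HH_M$ orthogonally, and along the edge $m$ is attained by vectors spanning $M_\QQ$;
\item $\disc(M)$ is bounded in terms of $n$;
\item there are non-empty connected $G_M$-invariant sets $Z^+,Z^-\subseteq T_c$, depending only on the sublattice $M$, such that one endpoint of the edge is joined to $Z^+$ and the other to $Z^-$ inside $T_c$.
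\end{enumerate}
\end{lemma}
\begin{proof}
Let $S^+$ be the set of $s\in S_L$ that are positive on $\D^\circ$. Let $\Pi$ be the set of $x$ in the open positive cone with $x.s\ge1$ for all $s\in S^+$. As $m$ is bounded, $x^2$ is bounded away from $0$ on $\Pi$. So $\Pi$ is closed in $L_\RR$, convex and locally polyhedral. For $z\in\HH$ the linear form $x\mapsto x.z$ is positive and proper on $\Pi$. Descending along it shows that the vertices and bounded edges of $\Pi$ form a non-empty connected graph. Let $\mathcal G$ be its radial projection to $\HH$. If $x\in\partial\Pi$ projects to $z$, then $x^2=m(z)^{-2}$.

At a vertex $z$ the vectors attaining $m(z)$ span $L_\QQ$. Hadamard's inequality gives $\disc(L)\le(2m(z)^2+2)^n$, so $z\in T_c$.

Along an edge of $\Pi$, there are linearly independent $s_1,\dots,s_{n-1}\in S^+$ with $x.s_i=1$. Let $M$ be the saturation of their span. The direction of the edge is $M^\perp$. If the edge is thin, the quadratic function $x^2$ is at most $c^{-2}$ at its endpoints and larger somewhere between them. So $M^\perp$ is negative definite, and $x^2$ has its maximum at an interior point $x_*\in M_\RR$. This proves (1). Estimating at a point with $m<c$ gives $|s_i.s_j|\le2c^2+2$. The point $x_*$ is determined by the equations $x_*.s_i=1$. If $z_*\in\HH_M$ is its projection, the pair $(M,z_*)$ therefore lies in a finite set of isometry classes depending only on $n$. This proves (2).

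By Lemma~\ref{lem:collar}, $\D\cap\HH_M$ is a Weyl chamber of $M$. The points $z_*$ of its interior for which $(M,z_*)$ lies in our finite set form finitely many $\Ared(M)$-orbits. Join representatives of these orbits by segments to each other and to their images under a finite generating set. The union $Z$ of all translates of these segments is connected, and $m_M\ge\eta$ on $Z$ for some $0<\eta\le c$. The construction involves only the abstract lattice $M$, so $\eta$ can be chosen in terms of $n$.

Define $\tau\ge0$ by $\eta\cosh\tau=c$, and let $Z^\pm=\{w_{\pm\tau}:w\in Z\}$. By Lemma~\ref{lem:collar}, these sets lie in $T_c$. An endpoint of the edge has the form $(z_*)_t$, say with $t>0$, and $m(z_*)\cosh t\ge c$. The segment from it to $(z_*)_\tau$ lies in $T_c$. Indeed, this follows from (1) if $t\ge\tau$, and from Lemma~\ref{lem:collar} if $t\le\tau$.
\end{proof}

\begin{proposition}\label{prop:jump}
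Let $\disc(L)$ be large and $S_L\ne\emptyset$, and let $P,\varphi,\psi$ be as in Lemma~\ref{lem:extension}. Suppose that $\psi$ differs at the endpoints of an edge of $\mathcal G$. Then the edge is thin, and its lattice $M$ satisfies $[G_M:G_M\cap P]<\infty$. Moreover, $\psi$ differs at the endpoints of every thin edge with lattice $M$.
\end{proposition}
\begin{proof}
The function $\psi$ is constant on connected subsets of $T_c$. So the edge is thin and $\psi(Z^+)\ne\psi(Z^-)$, which also gives the last assertion. Pick $z^\pm\in Z^\pm$. For almost all $g\in G$ we have $\psi(gz^+)=\varphi(g)=\psi(gz^-)$, while this fails for every $g\in G_M$. Hence $G_M$ is contained in finitely many cosets of $P$.
\end{proof}

The second obstruction applies to all lattices of large rank. The idea of proving vanishing theorems by contracting volumes is taken from work such as \cite{kapovich}. Here the flow has to be adapted to the walls.

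\begin{proposition}\label{prop:rank}
If $n\ge200$, then $G$ has no virtually solvable separating subgroup.
\end{proposition}
\begin{proof}
Suppose that $P$ is free abelian and separating. It fixes a point of $\partial\HH$. Let $\beta$ be a Busemann function at this point, so that $\nabla\beta$ is a $P$-invariant unit vector field.

\emph{Step 1: counting mirrors.} For $z\in\D'$, at most $N=2\binom{n+4}{4}$ roots satisfy $0\le r.z<0.7$. To see this, cut the interval into two halves, and take roots $r\ne r'$ with values in the same half. Then $|r.r'|\le\|r\|_z\|r'\|_z<3$. Also $r.r'\ne-2$, since otherwise $r-r'$ would be isotropic with $|(r-r').z|<\frac12$. So the polynomial $\prod_{j=-1}^2(r.x-j)$ vanishes at $x=r'$ but not at $x=r$. As in \cite{koornwinder}, these polynomials of degree $4$ are linearly independent, and the bound follows.

\emph{Step 2: a vector field.} Let $\chi$ be smooth and non-increasing, with $\chi=2$ on $(-\infty,0.44]$, $\chi=0$ on $[0.476,\infty)$ and $|\chi'|\le60$. For a positive root $r$, let $t_r$ be the distance to its mirror, so that $r.z=\sqrt2\sinh t_r$ on $\D$. For an isotropic $e\in S_L$ that is positive on $\HH$, let $t_e=\log(2e.z)$. Put
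\[
V=\nabla\beta+\sum_r\frac{\chi(t_r)}{\cosh^{d-2}t_r}\nabla t_r+(N+1)\sum_e\frac{\chi(t_e+0.14)}{\exp((d-2)t_e)}\nabla t_e .
\]
This field is smooth on $\D$ and $P$-invariant. Since $\sqrt2\sinh(0.476)<0.7$, the first sum has at most $N$ non-zero terms at each point of $\D'$. Since $0.336<\log\sqrt2$, the second has at most one. So $V$ is bounded on $\D'$.

The field points strictly into $\D'$ along each boundary face. On a horosphere $t_e=0$ its normal component is at least $2(N+1)-2N-1$. At a general point of a wall $r^\perp$, the reflection in $r$ permutes all terms except those of $\beta$ and $r$. Their sum is therefore tangent to the wall, and the normal component of $V$ is at least $2-1$. By continuity this holds on the whole wall. Thus $V$ has a forward flow $\Phi_t\colon\D'\to\D'$, which is injective and $P$-equivariant.

The Hessians of $\beta$ and $t_e$ have eigenvalue $0$ along the gradient and $1$ on its orthogonal complement. For $t_r$ the eigenvalues are $0$ and $\tanh t_r$. If $h\ge0$ and $h'\le0$, the trace of $\nabla(h(t_r)\nabla t_r)$ on any tangent hyperplane is thus at least $h'+(d-2)h\tanh t_r$. For our choice of $h$ this equals $\chi'(t_r)\cosh^{2-d}t_r$. The terms $t_e$ are treated in the same way. On $\D'$, the trace of $\nabla V$ on any tangent hyperplane is therefore at least
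\[
(d-2)-60N\cosh(0.44)^{2-d}-60(N+1)\exp(-0.3(d-2))>1.
\]
Indeed, for $n=200$ the two subtracted terms add up to less than $80$, and they decrease with $n$. Consequently $\Phi_t$ multiplies all $(d-1)$-dimensional volumes by at least $\exp(t)$.

\emph{Step 3: the contradiction.} Let $\varphi$ be almost invariant and not almost everywhere constant. A $G$-equivariant partition of unity turns $\varphi$ into a smooth function $u\colon P\backslash\D'\to[0,1]$ with compactly supported differential. Put $u_t=u\circ\Phi_t$. By the coarea formula and Step~2,
\[
\int_{P\backslash\D'}|\nabla u_t|\le\exp(-t)\int_{P\backslash\D'}|\nabla u|\longrightarrow0.
\]
Choose a connected, relatively compact, smooth domain $K$ in the interior of $\D'$ that meets $hK$ for each $h$ in a finite generating set of $G$. For fixed $t$, the flow moves points by a bounded distance, so $u_t=\varphi(g)$ on $gK$ for almost all $g$. Both values $0$ and $1$ occur. By the Poincar\'e inequality, the averages of $u_t$ over $gK$ and $ghK$ differ by at most a constant times $\int_{gK\cup ghK}|\nabla u_t|$. We sum this along an embedded path in $P\backslash G$ from a coset with value $0$ to one with value $1$. The translates of $K$ have bounded overlap, so we get a positive lower bound for $\int|\nabla u_t|$ that is independent of $t$. This is a contradiction.
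\end{proof}

\section{The classification}\label{sec:classification}

We first show that sublattices of bounded discriminant do give splittings.

\begin{proposition}\label{prop:split}
Fix $n\ge4$ and $b>0$, and let $\disc(L)$ be sufficiently large in terms of $n$ and $b$. Let $M\subset L$ be primitive and hyperbolic of corank $1$, with $\disc(M)\le b$ and $\HH_M\cap\D^\circ\ne\emptyset$. Then $G$ has limit points strictly on both sides of $\HH_M$, and $G$ splits over $G_M$.
\end{proposition}
\begin{proof}
We work in the Klein model, where the closure $\overline\D$ is a compact convex body. Let $E$ be an open affine half-space bounded by the hyperplane spanned by $\HH_M$, and suppose that $E$ contains no limit point of $G$. By cocompactness, $\overline{T_1}$ meets $\partial\overline\D$ only in limit points. So the open disc $E\cap\partial\overline\D$ lies in a single component $O$ of $\overline\D\setminus\overline{T_1}$. The set $O\cap\D^\circ$ is connected and dense in $O$, and $m<1$ on it. Its closed convex hull contains $E\cap\partial\overline\D$, and hence $E\cap\D$. By Proposition~\ref{prop:hull} we get $m\le c_0$ on $E\cap\D$.

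On the other hand, there are only finitely many isometry classes of $M$. So the chamber $\D\cap\HH_M$ of $M$ contains a point $w$ with $m_M(w)\ge\eta$, where $\eta>0$ depends only on $n$ and $b$. Choose $\tau>0$ with $\eta\cosh\tau\ge c_0+1$. By Lemma~\ref{lem:collar}, both points $w_{\pm\tau}$ lie in $T_{c_0+1}$. One of them is in $E$, a contradiction.

The $G$-translates of $\HH_M$ are locally finite, and pairwise disjoint by Lemma~\ref{lem:collar}(2). The group $G$ acts on the dual tree, which we subdivide if there are inversions. There is one orbit of edges, with stabilizer $G_M$. A fixed point would confine the limit set to one closed side of $\HH_M$. So there is none, and $G$ splits over $G_M$.
\end{proof}

\begin{theorem}\label{thm:separating}
For every $n\ge4$ there is a constant $b$ such that all but finitely many even hyperbolic lattices $L$ of rank $n$ have the following property. Let $P\subseteq\Ared(L)$ be a separating subgroup that is virtually solvable or of virtual cohomological dimension $\le n-4$. Then $P$ contains a finite-index subgroup of $G_M$, for some primitive hyperbolic sublattice $M$ of corank $1$ with $\disc(M)\le b$ and $\HH_M\cap\D^\circ\ne\emptyset$. Conversely, $\Ared(L)$ splits over $G_M$ for every such $M$, and $G_M$ is commensurable with $\Ared(M)$.
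\end{theorem}
\begin{proof}
Let $b$ be the bound from Lemma~\ref{lem:voronoi}(2), and let $\disc(L)$ be large. Choose $\varphi$ almost invariant and not almost everywhere constant. The function $\psi$ of Lemma~\ref{lem:extension} is then non-constant on every $G$-orbit in $T_c$. This excludes $S_L=\emptyset$, in which case $T_c=\HH$ is connected. Since $\mathcal G$ is connected and $G$-invariant, $\psi$ differs at the endpoints of some edge, and Proposition~\ref{prop:jump} applies. The converse follows from Proposition~\ref{prop:split} and Lemma~\ref{lem:collar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge200$ there is no $M\in\LL$ of corank $1$, and the theorem follows from Proposition~\ref{prop:rank} and Remark~\ref{rem:tree}. For (2) we use here, and again below, that a finitely generated group acting on a tree has a fixed point if each of its elements has one \cite[I.6.5]{serre}.

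Let $\mathcal F$ consist of $\LL$ and of the lattices of rank $4\le n<200$ whose discriminant is not large. We choose the thresholds so that Lemma~\ref{lem:collar} and Proposition~\ref{prop:split} apply to all $M,M'\in\LL$. Let $L\notin\mathcal F$ have rank $4\le n<200$.

(1) Clearly (a) implies (b). If (b) holds, the edge group $P$ is separating. Theorem~\ref{thm:separating} gives $M$ such that $\Ared(M)$ is commensurable with a subgroup of $P$. As $M$ has rank $\ge3$, it lies in $\LL$, and (c) holds. Assume (c). The hyperplane $\HH_M$ is not a mirror by Lemma~\ref{lem:collar}, so after applying an element of $W(L)$ it meets $\D^\circ$. Proposition~\ref{prop:split} then gives (a). The statement on ends is the case $k=0$, by Stallings' theorem and because $G$ is infinite.

(2) Disjointness is Lemma~\ref{lem:collar}(2). Let $\mathcal H$ be the set of those hyperplanes in the statement that meet $\D^\circ$. If $\mathcal H$ is empty, (2) follows from (1). Otherwise $S_L\ne\emptyset$. By \eqref{eq:c}, an edge of $\mathcal G$ that meets $\HH_M\in\mathcal H$ is thin, and by Lemmas~\ref{lem:collar}(1) and~\ref{lem:voronoi}(1) its lattice is $M$. So no edge meets two members of $\mathcal H$. By Proposition~\ref{prop:split}, every member is crossed by some edge. Hence each piece of $\D$ contains a vertex $z$ of $\mathcal G$.

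Let $G$ act on a tree with virtually solvable edge stabilizers; after subdividing, there are no inversions. Suppose that an element $\gamma$ stabilizing the piece of $z$ has no fixed point. Take $P$ and $\varphi$ as in Remark~\ref{rem:tree}, and $\psi$ as in Lemma~\ref{lem:extension}. For large $j$ we have $\psi(\gamma^jz)\ne\psi(\gamma^{-j}z)$. These two vertices lie in the same piece, so a path in $\mathcal G$ between them crosses each member of $\mathcal H$ an even number of times. By Proposition~\ref{prop:jump}, $\psi$ changes only at such crossings, and for a given hyperplane it changes at all crossings or at none. This is a contradiction.

Finally, $\mathcal H$ is locally finite and each of its members meets $\D'$, so it consists of finitely many $G$-orbits. As $G$ and the groups $G_M$ are finitely generated, so are the vertex groups of the dual tree. These are the stabilizers of the pieces, which therefore have fixed points.
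\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K3}]
Condition (b) of Theorem~\ref{thm:main} is invariant under commensurability, which gives the first assertion. Since $\Pic(X)\notin\LL$, the group $\Aut(X)$ is non-elementary and hyperbolic relative to finitely generated virtually abelian subgroups \cite{kikuta,takatsu}. By \cite{BS}, if such a group is not co-Hopfian or has infinite outer automorphism group, it splits over a subgroup all of whose subgroups are finitely generated. That subgroup is virtually solvable by the Tits alternative, and the second assertion follows from the first.
\end{proof}

\begin{remark}\label{rem:exception}
The set $\mathcal F$ has to contain $L=U\oplus E_8^2\oplus A_3$, which is not in $\LL$. This is the even sublattice of ${\rm I}_{1,19}\oplus\ZZ v$, where $v^2=-1$. The hyperplane $v^\perp$ is not a mirror of $L$, so we may assume that it meets $\D^\circ$. The mirrors of $L$ cut it in the hyperplanes of the vectors of square $-1$ and $-2$ of ${\rm I}_{1,19}$. The resulting chambers have finite volume \cite{KV}, so $\D'\cap v^\perp$ is compact. It divides $\D'$ into two halves, which are exchanged by the reflection in $v$. Both are unbounded, because $G$ is infinite. Thus $G$ has more than one end and splits over a finite subgroup, although $\LL$ contains no lattice of rank $20$.
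\end{remark}

\appendix
\section{Unions of convex sets}\label{appendix}

\begin{lemma}\label{lem:convex}
For all $d$ and $N$ there are $\rho,Q>0$ with the following property. Let $\mathcal U$ be a subset of hyperbolic $d$-space that meets every closed ball of radius $\rho$ in a union of at most $N$ convex sets. Then every segment whose endpoints lie in one connected subset of $\mathcal U$ stays within distance $Q$ of $\mathcal U$.
\end{lemma}
\begin{proof}
A \emph{chain} of length $l$ is a sequence $x_0,\dots,x_l\in\mathcal U$ with $\dist(x_i,x_{i+1})\le1$. It is \emph{minimal} if no shorter chain has the same endpoints. We claim that there is $a=a(d,N)$ such that, for any set $\mathcal U$, a minimal chain covered by $N$ convex subsets of $\mathcal U$ satisfies $\dist(x_0,x_l)\ge l-a$.

The claim implies the lemma. Two points of a connected subset are joined by a minimal chain, and its subchains of length $\le\rho$ are $(1,a)$-quasi-geodesics. If $\rho$ is large in terms of $a$, the whole chain is at bounded Hausdorff distance from the segment between its endpoints. This is the local-to-global principle together with the stability of quasi-geodesics \cite[Chapitre~3]{CDP}.

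To prove the claim, choose one of the convex sets containing $x_0$, and join $x_0$ to the last point of the chain in that set. Repeat, starting from the next point of the chain. This gives at most $N$ segments $\sigma_i\subseteq\mathcal U$, with gaps of size $\le1$ between consecutive ones. By minimality,
\[
\textstyle\sum_i|\sigma_i|\le l\le\sum_i|\sigma_i|+2N.
\]
Suppose that there is a sequence of examples with $l-\dist(x_0,x_l)\to\infty$. After passing to a subsequence, the number of segments is constant, and each $|\sigma_i|$ is bounded or tends to infinity. In the latter case we call $\sigma_i$ \emph{long}.

Let $\sigma,\sigma'$ be consecutive long segments, and normalize so that the final point $p$ of $\sigma$ is fixed. The initial point of $\sigma'$ is at bounded distance from $p$, so along a subsequence both segments converge to rays. Suppose that these rays have the same ideal endpoint. Then they come arbitrarily close to each other. Far along the sequence we therefore find $q\in\sigma$ and $q'\in\sigma'$ with $\dist(q,q')\le1$ and $\dist(p,q)>2N$. Following the segments, but jumping from $q$ to $q'$, gives a chain of length at most $\sum|\sigma_i|-\dist(p,q)+2N<l$. This contradicts minimality, so the ideal endpoints are distinct.

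Consider the broken geodesic whose vertices are $x_0$, the final points of all long segments but the last, and $x_l$. It has at most $N$ sides and total length $l+O(1)$. Its side lengths tend to infinity, and its angles are bounded away from $0$. Removing one vertex at a time by the hyperbolic law of cosines gives $\dist(x_0,x_l)=l+O(1)$, a contradiction.
\end{proof}

\end{document}
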